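\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\AH}{\mathcal{AH}}
\newcommand{\Cr}{\mathcal C_{reg}}
\newcommand{\Dr}{\mathcal D_{reg}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Analytic and geometric negative curvature]{Analytic negative curvature does not imply geometric negative curvature for finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented group $G$ such that $H^2_b(G,\ell^2(G))\ne 0$ and $G$ has an unbounded quasi-cocycle into $\ell^2(G)$, while no finite index subgroup of $G$ has an action of general type on a hyperbolic space. In particular, $G$ is not acylindrically hyperbolic, which answers a question of Minasyan and Osin. We also give a finitely generated group showing that the Monod--Shalom class $\Cr$ is not contained in Thom's class $\Dr$.
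\end{abstract}

\maketitle

\section{Introduction}

An isometric action of a group on a Gromov hyperbolic space is of \emph{general type} if there are two hyperbolic (loxodromic) elements without a common fixed point on the boundary. A group is \emph{acylindrically hyperbolic} if it has an acylindrical action of general type \cite{Osi16}. The class $\AH$ of such groups is now the standard geometric meaning of negative curvature in group theory.

Negative curvature also has two analytic meanings. A map $f\colon G\to\ell^2(G)$ is a \emph{quasi-cocycle} if
$$\sup_{g,h\in G}\|f(gh)-f(g)-gf(h)\|<\infty .$$
Thom's class $\Dr$ consists of the non-amenable countable groups that have an unbounded quasi-cocycle \cite{T}. The class $\Cr$ consists of the countable groups with $H^2_b(G,\ell^2(G))\neq0$. Monod and Shalom introduced it as the setting for their orbit equivalence rigidity theorems \cite{MS}.

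Geometry implies analysis: $\AH\subseteq\Cr\cap\Dr$, by the work of Hamenst\"adt \cite{Ham}, Hull--Osin \cite{HO} and Bestvina--Bromberg--Fujiwara \cite{BBF}. In the opposite direction, Monod asked for a geometric characterization of $\Cr$ \cite[Problem J]{Mon}. Some finiteness assumption is needed for a converse, since $\Dr$ contains infinitely presented torsion groups \cite{Osi09,LO}. For finitely presented groups, however, Manning showed how to obtain actions on hyperbolic spaces from quasimorphisms \cite{Man}. This led Minasyan and Osin to the following question, which they called \emph{Geometric vs.\ Analytic Negative Curvature} \cite[Section 2.4]{MO}.

\begin{question}
Do $\AH$, $\Cr$ and $\Dr$ contain the same finitely presented groups?
\end{question}

They proved that the three conditions agree for subgroups of fundamental groups of compact orientable $3$-manifolds and for subgroups of graph products of amenable groups, but doubted that they agree in general. We show that they do not. The two analytic conditions together do not give a finitely presented group even one action of general type, acylindrical or otherwise.

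\section{Main results}

\subsection{A finitely presented example}

\begin{thm}\label{main}
There is a finitely presented group $G$ with the following properties.
\begin{enumerate}
\item[(a)] $G\in\Cr\cap\Dr$.
\item[(b)] No finite index subgroup of $G$ has an action of general type on a hyperbolic space.
\end{enumerate}
\end{thm}

\begin{cor}
The class $\Cr\cap\Dr$ contains a finitely presented group none of whose finite index subgroups has an acylindrically hyperbolic quotient.
\end{cor}

The group has a short description. Let $U$ be a perfect finitely presented group containing all finitely presented groups. Then
\begin{equation}\label{eq:G}
G=\left\langle U,s,t\;\middle|\;
\begin{array}{l}
t^{-1}ut=\varphi(u),\quad [s,\varphi(u)]=1\quad (u\in U),\\
t^{-1}st=\omega,\quad u_1su_2su_3s^{-1}=1
\end{array}\right\rangle
\end{equation}
for a suitable monomorphism $\varphi\colon U\to U$ and suitable elements $u_i\in U$ and $\omega\in U*\gen s$. It is an ascending HNN-extension, so it acts on a tree with a fixed end. For this reason (b) refers to actions of general type rather than to all actions with an infinite limit set.

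\subsection{Comparing the analytic classes}
It has been suggested that $\Cr$ and $\Dr$ coincide; see \cite[Remark 2.7]{T} and \cite[Section 2.4]{MO}. A variant of our construction disproves this.

\begin{thm}\label{second}
There is a finitely generated group $G'$ such that $H^2_b(G',\ell^2(G'))\neq0$ and every quasi-cocycle $G'\to\ell^2(G')$ is bounded. Thus $\Cr\not\subseteq\Dr$.
\end{thm}

We do not know whether such a group can be finitely presented.

\subsection{Outline of the argument}
The group $G$ has the form $N\rtimes\gen t$, where $N$ is the union of an increasing sequence of subgroups $A_n$, $n\in\Z$, shifted by $t$. The subgroup $A_n$ contains a free product $A_{n-1}*\gen{b}$, and every element $gb$ with $g\in A_{n-1}$ is conjugate to a product of boundedly many standard factors. This rules out actions of general type.

It does not rule out quasi-cocycles. Along the powers of $gb$, the quasi-cocycles we construct grow only like a square root. By averaging, as in the mean ergodic theorem, we find a point that $gb$ hardly moves. Its distance from the base point has a computable bound, so the required relations can be listed in advance. We then replace this infinite list by a finite one, using a version of Higman's embedding theorem (Proposition \ref{embed}). The embedding is used once for each $n$, so it must not increase the defect of a quasi-cocycle at all. Lemma \ref{tree} provides the necessary estimate.

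Ascending HNN-extensions were used to obtain finitely presented groups with exotic properties by Baumslag--Dyer--Miller \cite{BDM}, Grigorchuk \cite{Gri} and Olshanskii--Sapir \cite{OS}. In combination with a universal group they appear in \cite{BDM}, \cite[Section 4.2]{MO} and \cite{FLM}. Extending a cochain by summing over projections to the translates of a subspace is also a known device; see \cite{HO,BBFIPP}.

\section{Preliminaries}

\subsection{Actions on hyperbolic spaces}
Let $S$ be a geodesic hyperbolic space, not necessarily proper, and let $p\in S$. For a group $W$ acting on $S$, let $\Lambda(W)\subseteq\partial S$ be its limit set. We use the following standard facts \cite{Gro,DSU}.
\begin{enumerate}
\item[(H1)] If $W$ has unbounded orbits, then $\Lambda(W)\neq\emptyset$ and $W$ fixes at most two points of $\partial S$.
\item[(H2)] An isometry that centralizes $W$ fixes $\Lambda(W)$ pointwise.
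\item[(H3)] If the action of $W$ is of general type, then so is the action of $[W,W]$, and $W$ has no finite orbit in $\partial S$.
\item[(H4)] If $x_k$ are isometries such that $x_kp$ and $x_k^{-1}p$ converge to distinct points of $\partial S$, then the stable translation length of $x_k$ tends to infinity.
\end{enumerate}

\subsection{Quasi-cocycles on $\Gamma$-sets}
A \emph{$\Gamma$-module} $V$ is a real Hilbert space with an orthogonal action of $\Gamma$. We work with the real space $\ell^2(G)$; complexification does not affect the theorems. The characteristic function of $\{g\}$ is denoted by $\one_g$.

Let $\Omega$ be a $\Gamma$-set. A \emph{quasi-cocycle on $\Omega$} is an equivariant antisymmetric map $q\colon\Omega^2\to V$ for which
$$\delta q(x,y,z)=q(x,y)+q(y,z)+q(z,x)$$
is bounded. Its \emph{defect} is $D(q)=\sup\|\delta q\|$. For any $o\in\Omega$, the map $g\mapsto q(o,go)$ is a quasi-cocycle on $\Gamma$ in the usual sense. The formula
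$$d_q(x,y)=\sup_{z\in\Omega}\|q(z,x)-q(z,y)\|$$
defines an invariant pseudo-metric, and
\begin{equation}\label{eq:d}
\|q(x,y)\|\le d_q(x,y)\le\|q(x,y)\|+D(q).
\end{equation}
A \emph{$2$-cocycle on $\Omega$} is an equivariant alternating map $c\colon\Omega^3\to V$ with
$$c(y,z,w)-c(x,z,w)+c(x,y,w)-c(x,y,z)=0.$$
Its norm is the supremum norm.

We use two elementary operations. First, $q$ and $c$ extend multilinearly to the set $\Prob(\Omega)$ of finitely supported probability measures, with the same defect and norm. The distance $d_q(\mu,\nu)$ is then a seminorm of $\mu-\nu$, and it is unchanged on $\Omega$. Second, if $K\le\Gamma$ fixes $o\in\Omega$, then $q$ and $c$ can be pulled back along the orbit map $\Gamma/K\to\Omega$. This does not increase defects, norms or distances. The trivial coset in a coset space is always denoted by $o$.

\subsection{Universal groups and ascending HNN-extensions}\label{sec:hnn}
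Recursive presentations are allowed to have countably many generators. By \cite{HNN,Hig}, there is a finitely presented group $U$ such that every recursively presented group embeds in $U$, with the generators sent to a computable sequence of words. Every finitely presented group embeds in a finitely presented acyclic group \cite{BDM}, so we may assume that $U$ is perfect. We fix $U$ throughout and put $P=U*\gen s$.

\begin{lemma}\label{tower}
Let $\mathcal R\subseteq P$, and let $\Phi\colon P\to P$ be an endomorphism with $\Phi(U)\le U$. For $L\lhd P$ put $L^+=\ncl{\mathcal R\cup\Phi(L)}$. Suppose that $L\cap U=1$ implies $L^+\cap U=1$ and $\Phi^{-1}(L^+)=L$. Then there is $L\lhd P$ with $L\cap U=1$ and $L^+=L$ such that
$$G=\gen{P,t\mid \mathcal R,\ t^{-1}xt=\Phi(x)\ (x\in P)}$$
is the ascending HNN-extension of $A=P/L$ along a monomorphism induced by $\Phi$.
\end{lemma}

\begin{proof}
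Put $L_0=1$ and $L_{j+1}=L_j^+$. These subgroups increase and meet $U$ trivially. Their union $L$ satisfies $L^+=L$, so $\Phi^{-1}(L)=L$. Moreover, $L$ is the normal closure of $\bigcup_j\Phi^j(\mathcal R)$, so its image in $G$ is trivial.
\end{proof}

In this situation we write
$$A_n=t^nAt^{-n},\qquad U_n=t^nUt^{-n},\qquad s_n=t^nst^{-n}\qquad(n\in\Z).$$
The groups $U_n$ and $A_n=\gen{U_n,s_n}$ increase with $n$. Let $U_\infty$ and $N$ be their respective unions. Then $G=N\rtimes\gen t$, and we set
$$X=G/\gen{U,t}=N/U_\infty .$$

\section{Cocycles on trees of sets}

\subsection{The basic estimate}
Suppose that a group acts on a set $\Omega'$ and on a tree $T$. A \emph{tree of sets} is an equivariant cover of $\Omega'$ by subsets $\Omega_v$, indexed by the vertices of $T$, with two properties:
\begin{itemize}
\item for each $x\in\Omega'$, the set $T_x=\{v\mid x\in\Omega_v\}$ spans a subtree;
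\item for each edge $e=\{v,w\}$, the \emph{gate} $B_e=\Omega_v\cap\Omega_w$ is finite and non-empty.
\end{itemize}
Let $\mu_e$ be the uniform measure on $B_e$. Define $r_v\colon\Omega'\to\Prob(\Omega_v)$ as follows. If $x\in\Omega_v$, then $r_vx=x$. Otherwise $r_vx=\mu_e$, where $e$ is the first edge on the path from $v$ to $T_x$.

\begin{lemma}\label{tree}
Let $c_v\colon\Omega_v^3\to V$ be an equivariant family of alternating cocycles of norm at most $1$, and let $0\le\theta\le1/4$. Suppose that for all edges $e,e'$ at $v$, possibly equal,
\begin{enumerate}
\item[(i)] $c_v$ vanishes on $(B_e\cup B_{e'})^3$ whenever $B_e\cap B_{e'}\neq\emptyset$;
\item[(ii)] $\|c_v(x,y,z)\|\le\theta$ for all $x,y\in B_e$ and $z\in\Omega_v$.
\end{enumerate}
Then $c(x,y,z)=\sum_vc_v(r_vx,r_vy,r_vz)$ is a $2$-cocycle on $\Omega'$ of norm at most $1$. It extends every $c_v$, and
\begin{equation}\label{eq:near}
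\|c(x,y,z)-c_v(x,y,r_vz)\|\le\theta\qquad(x,y\in\Omega_v,\ z\in\Omega').
\end{equation}
Suppose in addition that $c_v=\delta q_v$ for an equivariant family of antisymmetric maps $q_v$ vanishing on pairs of points of the same gate. Then $c=\delta q$, where
\begin{equation}\label{eq:sum}
q(x,y)=\sum_vq_v(r_vx,r_vy),
\end{equation}
and $q$ extends every $q_v$.
\end{lemma}

\begin{proof}
Choose $v_x\in T_x$, $v_y\in T_y$ and $v_z\in T_z$, and let $v_0$ be their median. If $v\neq v_x$ and $e$ is the first edge from $v$ towards $v_x$, then $r_vx$ is supported in $B_e$. Indeed, either $v\notin T_x$ and $r_vx=\mu_e$, or $v\in T_x$ and $r_vx=x\in B_e$. The same holds for $y$ and $z$.

If $v$ lies outside the tripod spanned by $v_x,v_y,v_z$, then all three measures are supported in one gate, and the term at $v$ vanishes by (i). Thus the sum is finite and defines a $2$-cocycle. Taking $v_x=v_y=v_z$ shows that it extends each $c_v$. The same argument proves the statements about $q$.

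Now let $v$ lie on the leg $(v_0,v_z]$, and let $e$ be the edge from $v$ towards $v_0$. Both $r_vx$ and $r_vy$ are supported in $B_e$, so the term at $v$ has norm at most $\theta$. The vertices of the leg that belong to $T_x\cup T_y$ form an initial segment $I$. If $v\notin I$, then $r_vx=r_vy=\mu_e$, and the term vanishes. Suppose that both $v$ and the next vertex $v'$ belong to $I$, say $v'\in T_x$, and put $e'=\{v,v'\}$. Then $x\in B_e\cap B_{e'}$ and $r_vz$ is supported in $B_{e'}$, so the term vanishes by (i). Hence only the last vertex of $I$ can contribute. Taking $v_x=v_y$ gives \eqref{eq:near}.

The other two legs are treated in the same way. If all three initial segments are empty, only $v_0$ contributes, and $\|c(x,y,z)\|\le1$. Otherwise we may assume that $x\in B_f$, where $f$ is the first edge from $v_0$ towards $v_z$. Then $r_{v_0}x=x$ and $r_{v_0}z$ are both supported in $B_f$. So the term at $v_0$ also has norm at most $\theta$, and $\|c(x,y,z)\|\le4\theta\le1$.
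\end{proof}

\subsection{Free products and amalgams}
Let $\Omega$ be a $\Gamma$-set. We write $F(\,\cdot\,)$ for the free group on a given set, and we enlarge $\Gamma$ and $\Omega$ in two ways.
\begin{enumerate}
\item[(A)] Given bijections $f_i\colon B_i\to B_i'$ between finite non-empty subsets of $\Omega$, let $\Gamma'=\Gamma*F(\{h_i\})$. Let $\Omega'$ be the quotient $\Gamma'$-set of $\Gamma'\times_\Gamma\Omega$ defined by the relations $h_ix=f_i(x)$, $x\in B_i$.
\item[(B)] Given $E\le\Gamma$ fixing a finite non-empty set $B\subseteq\Omega$ pointwise, and a group $\widehat E\ge E$, let $\Gamma'=\Gamma*_E\widehat E$. Define $\Omega'$ in the same way by the relations $ex=x$ for $e\in\widehat E$, $x\in B$.
\end{enumerate}
In both cases $\Omega'$ is a tree of sets over the Bass--Serre tree. The vertex $g\Gamma$ carries $g\Omega$, and in case (B) the vertex $g\widehat E$ carries $gB$. These sets are glued by bijections along the edges of a tree, so each of them embeds in $\Omega'$. The gates at the vertex $\Gamma$ are the $\Gamma$-translates of the sets $B_i,B_i'$, or of $B$.

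\begin{cor}\label{glue}
In case (A) or (B), let $V$ be a $\Gamma'$-module and let $q\colon\Omega^2\to V$ be a quasi-cocycle with $D(q)\le1$. Suppose that the sets $B_i,B_i'$, or the set $B$, have $d_q$-diameter at most $\e\le1/20$. Then there is a quasi-cocycle $q'$ on $\Omega'$ with $D(q')\le1$ such that, for $x,y\in\Omega$,
$$q'(x,y)=\begin{cases}0&\text{if }d_q(x,y)\le2\e,\\ q(x,y)&\text{otherwise,}\end{cases}
\qquad d_{q'}(x,y)\le d_q(x,y)+9\e .$$
\end{cor}

\begin{proof}
Let $q^0$ be the map on $\Omega^2$ given by the first formula. By \eqref{eq:d}, $\|q-q^0\|\le2\e$, and hence $d_{q^0}\le d_q+4\e$. If $d_q(x,y)\le2\e$, then
$$\|\delta q^0(x,y,z)\|=\|q^0(z,x)-q^0(z,y)\|\le d_q(x,y)+4\e\le6\e .$$
On triples containing no such pair, $\delta q^0=\delta q$. Thus $D(q^0)\le1$. The union of two intersecting gates has diameter at most $2\e$, so $q^0$ vanishes on it. For $x,y$ in one gate, the displayed estimate gives the bound $5\e$.

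We can therefore apply Lemma \ref{tree} with $\theta=5\e$ to the translates of $q^0$, using the zero map at the vertices $g\widehat E$. Let $q'$ be the result. For $x,y\in\Omega=\Omega_v$, inequality \eqref{eq:near} shows that
$$q'(z,x)-q'(z,y)=\delta q'(x,y,z)-q^0(x,y)$$
is within $5\e$ of $q^0(r_vz,x)-q^0(r_vz,y)$. So $d_{q'}(x,y)\le d_{q^0}(x,y)+5\e$.
\end{proof}

When all gates are singletons we may take $\e=0$. Then $q'$ extends $q$, and distances in $\Omega$ do not increase. The following case will be used often. Given a quasi-cocycle on $\Gamma/K$ and points $\mu_i\in\Prob(\Gamma/K)$, apply (A) to $\Prob(\Gamma/K)$ with $h_io=\mu_i$, and pull the result back to $\Gamma'/K$. We say that the new generators $h_i$ have been \emph{placed at} $\mu_i$. By Lemma \ref{tree} with $\theta=0$, the same operation applies to $2$-cocycles.

\section{An embedding theorem}

Let $K$ be a copy of $U$ and let $Z$ be a countable alphabet. Let $R$ be a non-empty recursively enumerable set of words in $Z$ and the generators of $K$, each involving a letter of $Z^{\pm1}$. Suppose that $K$ embeds in $\Gamma_0=\gen{K,Z\mid R}$.

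\begin{prop}\label{embed}
For every integer $\lambda\ge1$ there are a monomorphism $\varphi\colon K\to U$, a finitely presented group
$$H_0=\gen{U,s\mid [s,\varphi(K)]=1,\ u_1su_2su_3s^{-1}=1},\qquad u_i\in U,$$
and a homomorphism $\iota\colon\Gamma_0\to H_0$ extending $\varphi$, such that:
\begin{enumerate}
\item[(a)] $\varphi(K)$ commutes with one of its conjugates in $U$;
\item[(b)] $\iota(Z)\subseteq(Us)^{400\lambda}U$.
\end{enumerate}
Furthermore, let $L\lhd\Gamma_0$ satisfy $L\cap K=1$, and put $\Gamma=\Gamma_0/L$ and $H=H_0/\ncl{\iota(L)}$. Then:
\begin{enumerate}
\item[(c)] The natural maps $\Gamma\to H$ and $U\to H$ are injective.
\item[(d)] Let $V$ be an $H$-module, and let $q$ be a $V$-valued quasi-cocycle on $\Gamma/K$ with $D(q)\le1$ and $d_q(o,zo)\le\lambda$ for all $z\in Z$. Then there is a $V$-valued quasi-cocycle $\hat q$ on $H/U$ with $D(\hat q)\le1$ and $\hat q(o,so)=0$. For each $g\in\Gamma$, either $\hat q(o,go)=q(o,go)$, or $\hat q(o,go)=0$ and $\|q(o,go)\|\le1/10$.
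\end{enumerate}
\end{prop}

\begin{proof}
We construct a chain $\Gamma\le\Gamma_1\le\dots\le\Gamma_5=H$ of free products and amalgams. The added generators and relations depend neither on $L$ nor on $q$, and $H_0$ is the group obtained when $L=1$. The relators from $L$ are carried along and are omitted from the presentations below. At each step, $d$ denotes the pseudo-metric of the current quasi-cocycle.

\smallskip
\emph{Step 1: subdividing the generators.}
Let $M=400\lambda$ and $\eta=1/400$. Replace each $z\in Z$ by a product $z_1\cdots z_M$ of new letters. The resulting group $\Gamma_1$ is the free product of $\Gamma$ and the free group on the elements $z_1\cdots z_j$, $0<j<M$. Place $z_1\cdots z_j$ at $(1-\frac jM)o+\frac jMzo$. Then $d(o,z_jo)\le\eta$ for all $j$. Every word $r\in R$ now has the form $x_1\cdots x_n$, where $n\ge M$ and each $x_i$ is a word $\kappa z_j^{\pm1}\kappa'$ with $\kappa,\kappa'\in K$.

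\smallskip
\emph{Step 2: subdividing the relators.}
For each such $r$, take a disc with a central vertex and vertices $w_{i,l}$, where $i\in\Z/n$ and $0\le l<n$. For fixed $l$, the vertices $w_{i,l}$ form a cycle; these cycles are concentric, and $l=0$ is the boundary. Divide each annulus between consecutive cycles into $n$ squares by the radial edges $w_{i,l}w_{i,l+1}$, cut each square by a diagonal, and cone the innermost cycle off to the centre.

Label the boundary vertex $w_{i,0}$ by $\gamma(w_{i,0})=x_1\cdots x_i$. Label each interior vertex $w$ by a new free generator $\gamma(w)$, and let $\Gamma_2$ be the free product of $\Gamma_1$ and the free group on all these generators. Place the label of the centre at $o$, and place $\gamma(w_{i,l})$, $l>0$, at
$$\Bigl(1-\frac ln\Bigr)x_1\cdots x_io+\frac ln\,o .$$
We have $d(o,x_io)\le\eta$ and $d(o,x_1\cdots x_io)\le n\eta$. Hence $d(\gamma(w)o,\gamma(w')o)\le\eta$ whenever $ww'$ is a radial edge or an edge of one of the cycles. So every triangle has diameter at most $2\eta=1/200$.

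Orient each boundary edge in the direction in which its letter $z_j$ has exponent $+1$. Order the interior vertices of each disc linearly, regard them as larger than the boundary vertices, and direct every other edge towards its larger endpoint. No triangle is then oriented cyclically. To the edge from $w$ to $w'$ assign a letter $y$ representing $\gamma(w)^{-1}\gamma(w')$. Let $Y$ consist of these letters and the letters $z_j$. Then $\Gamma_2$ is generated by $K$ and $Y$, subject to the relations
$$y_1y_2=y_3\ \text{ for each triangle},\qquad y=\kappa z_j\kappa'\ \text{ for each boundary edge}.$$
Indeed, this presentation describes the complex obtained by attaching the triangulated discs and identifying their interior vertices with the base point. Each identification adds one free generator. By the normal form in free products, no element of $Y$ lies in $K$.

\smallskip
\emph{Step 3: reducing to one edge and one triangle.}
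Fix a letter $s\in Y$ and a triangle relation $s_1s_2=s_3$. (The subscripts here are unrelated to those of Section \ref{sec:hnn}.) Apply (A) to $\Gamma_2/K$, with a free generator $a_y$ for each $y\in Y\setminus\{s\}$ and a free generator $h_\tau$ for each triangle relation $\tau\colon y_1y_2=y_3$, requiring that
$$a_y(o,so)=(o,yo),\qquad h_\tau(o,s_1o,s_3o)=(o,y_1o,y_3o).$$
Each of these tuples consists of distinct points. Let $\Gamma_3$ be the resulting group. Corollary \ref{glue} with $\e=1/200$ gives a quasi-cocycle with $d(o,so)\le1/20$.

The point $o$ is fixed by $K$ and by the elements
$$a_y,\quad b_y=(y^{-1}a_ys)^{-1},\quad h_\tau,\quad k_\tau=y_1^{-1}h_\tau s_1,\quad l_\tau=y_3^{-1}h_\tau s_3 .$$
We claim that the subgroup $K'$ they generate is $K*F(a_y,b_y,h_\tau,k_\tau,l_\tau)$, and that $K'\cap\Gamma_2=K$. Up to inversion, each displayed element has the form $g^{-1}\chi g'$, where $\chi$ is a new free generator and $g,g'\in\Gamma_2$. For fixed $\chi$, the cosets $gK$ that occur are distinct, and so are the cosets $g'K$. Substitute these expressions into a reduced word of the asserted free product. Between consecutive letters $\chi,\chi^{-1}$ there stands an element $g_1'\kappa(g_2')^{-1}$ with $\kappa\in K$, and between $\chi^{-1},\chi$ there stands $g_1\kappa g_2^{-1}$. Such an element is trivial only if the two generators coincide and $\kappa=1$, which is excluded. So no letter $\chi^{\pm1}$ cancels, and the claim follows. In particular, $s\notin K'$, and $K'$ does not depend on $L$. We pull the quasi-cocycle back to $\Gamma_3/K'$.

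In the presence of $s_1s_2=s_3$, the relation $\tau$ together with the definitions of $k_\tau$ and $l_\tau$ is equivalent to
$$y_1=h_\tau s_1k_\tau^{-1},\qquad y_2=k_\tau s_2l_\tau^{-1},\qquad y_3=h_\tau s_3l_\tau^{-1}.$$
Eliminate each $y\neq s$ using $y=a_ysb_y$. Up to conjugation, $s_1s_2=s_3$ becomes a relator $\rho=u_1su_2su_3s^{-1}$ with $u_i\in K'$. Every other relation equates two words of the form $\kappa s\kappa'$ with $\kappa,\kappa'\in K'$. Therefore
$$\Gamma_3=\gen{K',s\mid \rho,\ s^{-1}\alpha_is=\beta_i\ (i\in\N)},$$
where $(\alpha_i)$ and $(\beta_i)$ are computable sequences of words in the generators of $K'$.

\smallskip
\emph{Step 4: enlarging the edge group.}
Let $E=\gen{\alpha_i\mid i\in\N}$ and $E^*=\gen{\beta_i\mid i\in\N}=s^{-1}Es$. These are subgroups of $K'$. The group $E$ is recursively presented on the generators $\alpha_i$, so it embeds computably in a copy $\widehat E$ of $U$. It fixes $o$ and $so$. Put $\Gamma_4=\Gamma_3*_E\widehat E$, and apply Corollary \ref{glue} with $B=\{o,so\}$ and $\e=1/20$. The new quasi-cocycle vanishes at $(o,so)$.

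Write $e^*=s^{-1}es$ for $e\in\widehat E$. The subgroup $K''=\gen{\widehat E,K',\widehat E^*}$ fixes $o$, and we claim that
$$K''=\widehat E*_EK'*_{E^*}\widehat E^* .$$
An element of the right-hand side outside $K'$ can be written as $\kappa_0e_1\kappa_1\cdots e_n\kappa_n$, where $n\ge1$, $\kappa_i\in K'$, and each $e_i$ lies in $\widehat E\setminus E$ or $\widehat E^*\setminus E^*$. We may assume that $\kappa_i\notin E$ if both its neighbours lie in $\widehat E$, and $\kappa_i\notin E^*$ if both lie in $\widehat E^*$. Rewrite each starred letter as $s^{-1}es$. The elements standing between consecutive letters from $\widehat E$ are then of the form $\kappa_i$, $\kappa_is^{-1}$, $s\kappa_i$ or $s\kappa_is^{-1}$. None of them lies in $E$, by our assumption and because $s\notin K'$. So the word is non-trivial in $\Gamma_3*_E\widehat E$, which proves the claim. Thus $K''$ is recursively presented and independent of $L$, and
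$$\Gamma_4=\gen{K'',s\mid\rho,\ s^{-1}es=e^*\ (e\in\widehat E)}.$$

\smallskip
\emph{Step 5: enlarging the vertex group.}
Fix an isomorphism $\kappa\mapsto\hat\kappa$ from $K$ to $\widehat E$. Form the HNN-extension of $K''$ with stable letters $a,a'$ and relations
$$a^{-1}\kappa a=\hat\kappa,\qquad a'^{-1}\kappa a'=\hat\kappa^*\qquad(\kappa\in K).$$
Embed the wreath product of this group with $\Z/2$ in $U$. This gives an embedding $K''\to U$, and its restriction $\varphi$ to $K$ satisfies (a).

Put $\Gamma_5=\Gamma_4*_{K''}U$. Apply Corollary \ref{glue} with $B=\{o\}$ and $\e=0$, and pull the result back to $\Gamma_5/U$. Finally, replace the generator $s$ by $asa'^{-1}$. The relations $s^{-1}es=e^*$ become $[s,\varphi(K)]=1$, the relator $\rho$ keeps its form up to conjugation, and the quasi-cocycle still vanishes at $(o,so)$. This is the required presentation.

Each $z_j$ lies in $UsU$, which gives (b). Statement (c) holds by construction. Values of the quasi-cocycle were altered only in Steps 3 and 4, where some values of norm at most $1/10$ were replaced by zero. This proves (d).
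\end{proof}

\section{The finitely presented example}

\subsection{Construction of the group}
Let $K*\gen\sigma$ be a copy of $P=U*\gen s$. For a word $w$ in its generators, let $\ell(w)$ be one plus the number of occurrences of $\sigma^{\pm1}$ in $w$, and let $m(w)=4\ell(w)^2$. Let $F$ be the free group on a letter $b$ and letters $p_{w,i}$, where $w$ runs over all words and $1\le i\le m(w)$. Put $p_w=p_{w,1}\cdots p_{w,m(w)}$.

We present $\Gamma_0=K*\gen\sigma*F$ over $K$ using the alphabet $Z=\{\sigma,b,p_{w,i},z_w\}$ and the relations
$$z_w=p_w^{-1}\,wb\,p_w .$$
Apply Proposition \ref{embed} with $\lambda=2$. Let $\mathcal R\subseteq P$ be the finite set of relators of $H_0$, and let $\omega\in P$ represent $\iota(\sigma)$. Identifying $K$ with $U$, define $\Phi\colon P\to P$ by $\Phi|_U=\varphi$ and $\Phi(s)=\omega$.

If $L\lhd P$ and $L\cap U=1$, then Proposition \ref{embed}(c) says that $(P/L)*F$ and $U$ embed in $P/L^+$. So Lemma \ref{tower} applies, and it yields the finitely presented group $G$ of \eqref{eq:G}. We use the notation of Section \ref{sec:hnn}.

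The map $\iota$ induces an embedding $A*F\to A$, which acts on the first factor as $a\mapsto t^{-1}at$. Conjugating by $t^n$, we obtain
$$A_{n-1}*F_n\le A_n,\qquad\text{where }F_n=t^n\iota(F)t^{-n}.$$
Proposition \ref{embed} applies to this inclusion, with $K,\sigma,U,s$ replaced by $U_{n-1},s_{n-1},U_n,s_n$. Put $b_n=t^n\iota(b)t^{-n}$. For every $n\in\Z$ we have:
\begin{enumerate}
\item[(G1)] $U_{n-1}$ commutes with $s_n$ and with a $U_n$-conjugate of itself.
\item[(G2)] For each $g\in A_{n-1}$, the element $gb_n$ is conjugate in $A_n$ to an element of $(U_ns_n)^{800}U_n$.
\end{enumerate}

\subsection{Actions on hyperbolic spaces}

\begin{lemma}\label{noaction}
The group $N$ has no action of general type on a hyperbolic space.
\end{lemma}

\begin{proof}
Suppose that $N$ has such an action on $S$, and fix $p\in S$.

Assume first that $U_n$ has unbounded orbits for some $n$, and hence for all large $n$. By (G1) and (H2), a conjugate of $U_n$ fixes $\Lambda(U_n)$ pointwise. So $1\le|\Lambda(U_n)|\le2$ by (H1). These limit sets increase with $n$, so they equal one set $\Lambda$ for all large $n$. For large $n$, the group $U_n$ preserves $\Lambda$, and so does $s_n$, because it centralizes $U_{n-1}$. Thus $N$ preserves $\Lambda$, contrary to (H3).

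Assume now that every $U_n$ has bounded orbits. Choose hyperbolic elements $f,h\in N$ with no common fixed point in $\partial S$, and choose $n$ with $f,h\in A_{n-1}$. The elements of $(U_ns_n)^{800}U_n$ move $p$ by a bounded amount. By (G2), the stable translation lengths of the elements $gb_n$, $g\in A_{n-1}$, are therefore uniformly bounded.

At least one of the points $b_n^{-1}f^{-\infty}$ and $b_n^{-1}h^{-\infty}$ differs from $f^{+\infty}$. Put $x_k=f^kb_n$ in the first case and $x_k=f^kh^kb_n$ in the second. Then $x_kp\to f^{+\infty}$, while $x_k^{-1}p$ converges to the chosen point. This contradicts (H4).
\end{proof}

\begin{lemma}\label{nofinite}
The group $N$ has no non-trivial finite quotients.
\end{lemma}

\begin{proof}
In a finite quotient of $N$, all the groups $U_n$ with $n$ large have the same image. This image is abelian by (G1), and it is perfect because $U$ is. So every $U_n$ has trivial image. The relator $u_1su_2su_3s^{-1}$ then shows that every $s_n$ has trivial image.
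\end{proof}

\subsection{An unbounded quasi-cocycle}
Let $V_n\subseteq\ell^2(G)$ be the $A_n$-module of functions supported on the set $A_n\gen t$. Call a quasi-cocycle $q$ on $A_n/U_n$ \emph{admissible} if it takes values in $V_n$, $D(q)\le1$, and $q(o,s_no)=0$.

\begin{lemma}\label{step}
Let $q$ be an admissible quasi-cocycle on $A_{n-1}/U_{n-1}$. Then there is an admissible quasi-cocycle $\hat q$ on $A_n/U_n$ such that
\begin{equation}\label{eq:birth}
\hat q(o,b_n^ko)=\sum_{i=0}^{k-1}\one_{b_n^it^n}\qquad(k\ge1).
\end{equation}
For each $g\in A_{n-1}$, either $\hat q(o,go)=q(o,go)$, or $\hat q(o,go)=0$ and $\|q(o,go)\|\le1/10$.
\end{lemma}

\begin{proof}
We identify $F_n$ with $F$, so that $b_n=b$. Let $A_{n-1}$ act diagonally on $\Omega=(A_{n-1}/U_{n-1})\times V_{n-1}$, and identify each coset $y$ with $(y,0)$. Extend $q$ to $\Omega$ by
$$q\bigl((y,\zeta),(y',\zeta')\bigr)=q(y,y')+\zeta'-\zeta .$$
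This does not change the defect. Regard $q$ as $V_n$-valued, and apply Corollary \ref{glue} to $A_{n-1}*\gen b$ with $bo=(o,\one_{t^n})$ and $\e=0$. We still denote the extension by $q$.

Let $g\in A_{n-1}$ be represented by a word $w$. Put $\ell=\ell(w)$, $m=m(w)$, $x=gb$, and
$$\xi=q(o,xo)=q(o,go)+\one_{gt^n}\in V_{n-1}.$$
By \eqref{eq:d} we have $d_q(o,s_{n-1}o)\le1$, and so $\|\xi\|\le\ell$. If $v$ is the base vertex of the Bass--Serre tree, then $v,xv,\dots,x^kv$ is a geodesic, and the gate between $x^{i-1}v$ and $x^iv$ is $\{x^io\}$. Hence \eqref{eq:sum} gives
\begin{equation}\label{eq:powers}
q(o,x^ko)=\xi+x\xi+\dots+x^{k-1}\xi .
\end{equation}
Since $x^i\in N\setminus A_{n-1}$ for $i\neq0$, the sets $x^iA_{n-1}\gen t$ are pairwise disjoint. The summands in \eqref{eq:powers} are therefore orthogonal. Pull $q$ back to $(A_{n-1}*\gen b)/U_{n-1}$. For $0\le k\le m$ we obtain
$$d_q(o,x^ko)\le\sqrt m\,\ell+1=2\ell^2+1\le m .$$
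Consequently, the measure $\mu_w=\frac1m\sum_{k=0}^{m-1}x^ko$ satisfies
$$d_q(o,\mu_w)\le m,\qquad d_q(\mu_w,x\mu_w)=\frac1m\,d_q(o,x^mo)\le1 .$$

Together with $b$, the products $p_{w,1}\cdots p_{w,i}$ form a free basis of $F$. Place $p_{w,1}\cdots p_{w,i}$ at $(1-\frac im)o+\frac im\mu_w$, for all $w$ and $1\le i\le m=m(w)$. This gives a quasi-cocycle of defect at most $1$ on $(A_{n-1}*F)/U_{n-1}$. Its pseudo-metric $d$ satisfies $d(o,p_{w,i}o)\le1$ and
$$d(o,z_wo)=d(p_wo,xp_wo)\le d_q(\mu_w,x\mu_w)\le1 .$$
Also $d(o,s_{n-1}o)\le1$ and $d(o,bo)\le2$ by \eqref{eq:d}. Now Proposition \ref{embed}(d) provides $\hat q$. For $g=1$, the values \eqref{eq:powers} have norm $\sqrt k>1/10$, so they are retained. This proves \eqref{eq:birth}.
\end{proof}

\begin{prop}\label{qc}
There is an unbounded $G$-equivariant quasi-cocycle $X^2\to\ell^2(G)$.
\end{prop}

\begin{proof}
For $j\in\Z$, let $\mathcal Q_j$ be the set of $N$-equivariant quasi-cocycles $q\colon X^2\to\ell^2(G)$ that satisfy $D(q)\le1$, vanish at $(o,s_no)$ for all $n\in\Z$, and satisfy \eqref{eq:birth} for all $n\ge j$.

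To see that $\mathcal Q_j\neq\emptyset$, start from the zero map on $A_{j-1}/U_{j-1}$ and apply Lemma \ref{step} repeatedly. For each $g\in N$, the value at $(o,go)$ changes at most once after it is first defined. Zero values and values of norm at least $1$ never change. The eventual values thus define an element of $\mathcal Q_j$.

The group $N$ is generated by $U_\infty$ and the elements $s_n$. So for fixed $x,y\in X$, the norms $\|q(x,y)\|$, $q\in\mathcal Q_j$, are uniformly bounded. It follows that the convex set $\mathcal Q_j$ is compact in the topology of pointwise weak convergence. These sets are nested, so $\mathcal Q=\bigcap_j\mathcal Q_j$ is non-empty, convex and compact.

We have $to=o$, $ts_nt^{-1}=s_{n+1}$ and $tb_nt^{-1}=b_{n+1}$. Hence the continuous affine map
$$(t\cdot q)(x,y)=t\,q(t^{-1}x,t^{-1}y)$$
preserves $\mathcal Q$. By the Markov--Kakutani theorem it has a fixed point. This fixed point is $G$-equivariant, and it is unbounded by \eqref{eq:birth}.
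\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be given by Proposition \ref{qc}, and put $f(g)=q(o,go)$. This is an unbounded quasi-cocycle vanishing on $U$. Since $U$ is non-amenable, $G\in\Dr$.

Suppose that the coboundary of $f$ is trivial in $H^2_b(G,\ell^2(G))$. Then $f$ is at bounded distance from a $1$-cocycle $\beta$. As $\beta$ is bounded on $U$, we may subtract a coboundary and assume that $\beta|_U=0$. For $g\in\{s,t\}$, the group $C=U\cap gUg^{-1}$ is infinite. For $u\in C$ we have
$$u\beta(g)=\beta(ug)=\beta(g\cdot g^{-1}ug)=\beta(g).$$
A vector of $\ell^2(G)$ fixed by an infinite subgroup is zero. Hence $\beta$ vanishes on $U$, $s$ and $t$, so $\beta=0$. This contradicts the unboundedness of $f$. Thus $G\in\Cr$, and (a) is proved.

Let $G_0$ be a finite index subgroup of $G$. By Lemma \ref{nofinite}, $[G_0,G_0]\le N\le G_0$. So (b) follows from (H3) and Lemma \ref{noaction}.
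\end{proof}

\section{A group in $\Cr\setminus\Dr$}

\subsection{Construction of the group}
Again let $K*\gen\sigma$ be a copy of $P$. Let $Y$ consist of letters $y_1,\dots,y_5$ and, for each word $w$ in the generators of $K*\gen\sigma$, letters $y_{w,1},\dots,y_{w,12}$. For a quotient $A=(K*\gen\sigma)/L$ in which $K$ embeds, put
$$\Gamma=\gen{A,Y\mid y_1\cdots y_5=1,\ w=y_{w,1}\cdots y_{w,12}\text{ for all }w}.$$
This is the free product of $A$ and the free group on the proper non-empty prefixes of the words $y_1\cdots y_5$ and $y_{w,1}\cdots y_{w,12}$.

Let $\Gamma'=\Gamma*F(a_y\mid y\in Y)$, $s=y_1$ and $b_y=s^{-1}a_y^{-1}y$. The argument in Step 3 of Proposition \ref{embed} shows that $K'=\gen{K,a_y,b_y}$ is the free product $K*F(a_y,b_y)$. Fix an embedding of $K'\wr\Z/2$ in $U$, let $\varphi$ be its restriction to $K$, and put $H=\Gamma'*_{K'}U$.

Write $\hat y=a_ysb_y\in P$. Identifying $K*\gen\sigma$ with $P$, define $\Phi\colon P\to P$ by $\Phi|_K=\varphi$ and $\Phi(\sigma)=\hat y_{\sigma,1}\cdots\hat y_{\sigma,12}$. Let $\mathcal R$ consist of the relations
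$$s=\hat y_1,\qquad \hat y_1\cdots\hat y_5=1,\qquad \Phi(w)=\hat y_{w,1}\cdots\hat y_{w,12}\ \text{ for all }w.$$
Eliminating $\sigma$ and the letters $y\ne s$ shows that $H=P/L^+$. Since $A$ and $U$ embed in $H$, Lemma \ref{tower} applies. We denote the resulting finitely generated group by $G'$ and use the notation of Section \ref{sec:hnn} for it.

\subsection{Cocycles and quasi-cocycles}
Let $\pi$ be the pentagon with vertices $x_j=y_1\cdots y_jo$, $0\le j\le4$. For a $2$-cocycle $c$ put
$$c(\pi)=c(x_0,x_1,x_2)+c(x_0,x_2,x_3)+c(x_0,x_3,x_4).$$
If $c=\delta\psi$, this is the sum of the values of $\psi$ on the five sides of $\pi$.

\begin{lemma}\label{step2}
Let $V$ be an $H$-module and let $\xi\in V$ satisfy $\|\xi\|\le1/36$. Every $V$-valued $2$-cocycle $c$ on $A/K$ of norm at most $1$ extends to a $2$-cocycle $\hat c$ on $H/U$ of norm at most $1$ with $\hat c(\pi)=\xi$.
\end{lemma}

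\begin{proof}
Consider the graph with vertex set $\Gamma/K$ and edges $\{go,gyo\}$, where $g\in\Gamma$ and $y\in Y$. It contains the subgraph obtained from the set $A/K$ by attaching paths of length $12$ and loops of length $5$ with disjoint interiors. The free product decomposition of $\Gamma$ shows that the whole graph is a tree of translates of this subgraph, glued at single vertices. Hence it has girth at least $5$.

Put $\e=1/12$. Place $y_{w,1}\cdots y_{w,j}$ at $(1-j\e)o+j\e\,wo$ for $0<j<12$, and place $y_1\cdots y_j$ at $o$ for $0<j<5$. This extends $c$ to $\Gamma/K$. By \eqref{eq:near}, $\|c(x,y,z)\|\le\e$ whenever $x$ and $y$ are adjacent. Moreover, $c(x,y,z)=0$ if $x$ and $y$ are vertices of one translate of $\pi$.

The edge $\{x_1,x_2\}$ has trivial stabilizer, and no other side of $\pi$ lies in its orbit. Let $\psi_0$ be the equivariant antisymmetric map supported on this orbit with $\psi_0(x_1,x_2)=\xi$, and replace $c$ by $c+\delta\psi_0$. On each affected triple the old value was zero, and the new value has norm at most $3\|\xi\|\le\e$. So we still have $\|c\|\le1$, the bound $\e$ still holds on triples containing an edge, and now $c(\pi)=\xi$.

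If $y,z$ are distinct neighbours of a vertex $x$, put $\psi(y,z)=c(x,y,z)$. Put $\psi=0$ on all other pairs. By the bound on the girth, $\psi$ is well defined and vanishes on edges. It is equivariant and antisymmetric, and $\|\psi\|\le\e$. Let $c^0=c-\delta\psi$. Then $c^0(\pi)=\xi$, and $c^0$ vanishes on the union of any two adjacent edges. On triples containing an edge, $\|c^0\|\le3\e=1/4$. On triples containing two vertices at distance $2$, the cocycle identity gives $\|c\|\le3\e$, and so $\|c^0\|\le6\e$. On all other triples $c^0=c$. Thus $\|c^0\|\le1$. Neither modification affects triples in $A/K$, since distinct points of $A/K$ are at distance at least $12$.

Apply Lemma \ref{tree} with $\theta=1/4$ to construction (A) with $a_y(o,so)=(o,yo)$. The subgroup $K'$ then fixes $o$. Apply the lemma again, with $\theta=0$, to construction (B) for $H=\Gamma'*_{K'}U$ and $B=\{o\}$. The pullback to $H/U$ is the required cocycle.
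\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Regard $\pi$ as a pentagon in $X$. Given $j\in\Z$, start from the zero cocycle on $A_{j-1}/U_{j-1}$ and apply Lemma \ref{step2} repeatedly. We obtain an $N$-equivariant $2$-cocycle $c\colon X^3\to\ell^2(G')$ with
$$\|c\|\le1,\qquad c(t^n\pi)=\tfrac1{36}\one_{t^n}\quad(n\ge j).$$
Compactness and the Markov--Kakutani theorem, used as in Proposition \ref{qc}, now give a bounded $G'$-equivariant $2$-cocycle $c$ on $X$ with $c(\pi)\ne0$.

Suppose that the pullback of $c$ to $G'$ is trivial in $H^2_b(G',\ell^2(G'))$. Then it equals $\delta\psi$ for a bounded equivariant antisymmetric map $\psi$ on $G'\times G'$. The map $k\mapsto\psi(1,k)$ is a bounded $1$-cocycle on the stabilizer $\gen{U,t}$ of $o$, so it equals $k\mapsto k\zeta-\zeta$ for some vector $\zeta$. After subtracting $(g,g')\mapsto g'\zeta-g\zeta$ from $\psi$, we may assume that this $1$-cocycle is zero. The identity $c(go,g'o,g'ko)=0$ then gives $\psi(g,g')=\psi(g,g'k)$ for $k\in\gen{U,t}$. So $\psi$ descends to $X^2$. Each side of $\pi$ is a translate of $(o,so)$, and this pair is fixed by the infinite group $\gen{a_{y_1}}$. Hence $\psi$ vanishes on the sides of $\pi$, which contradicts $c(\pi)\neq0$. Thus $G'\in\Cr$.

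Now let $f\colon G'\to\ell^2(G')$ be a quasi-cocycle of defect $D$. The group $\varphi(U)=t^{-1}Ut$ commutes with a conjugate $W$ of itself. Comparing $f(gh)$ with $f(hg)$ gives
$$\|hf(g)-f(g)\|\le2\|f(h)\|+2D\qquad(g\in\varphi(U),\ h\in W).$$
Since $W$ is finitely generated and non-amenable, it has no almost invariant vectors in $\ell^2(G')$. So $f$ is bounded on $\varphi(U)$, and therefore on $U$, say by $C$.

For $k\in\Z$ and $u\in U\cap t^kUt^{-k}$, the equality $ut^k=t^k(t^{-k}ut^k)$ gives
$$\|uf(t^k)-f(t^k)\|\le2C+2D .$$
The group $U\cap t^kUt^{-k}$ is infinite, and $uf(t^k)\to0$ weakly as $u$ leaves finite sets. Hence $\|f(t^k)\|\le2C+2D$. Finally, the relations $\mathcal R$ show that $A_{-1}\subseteq(Us)^{12}U$, so
$$G'=\gen t\,A_{-1}\,\gen t=\gen t\,(Us)^{12}U\,\gen t .$$
It follows that $f$ is bounded.
\end{proof}

\section{Open problems}

Proposition \ref{embed} applies to quasi-cocycles, but not to general bounded $2$-cocycles. This is why the group in Theorem \ref{second} is only shown to be finitely generated.

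\begin{prob}
Does $\Cr\setminus\Dr$ contain a finitely presented group?
\end{prob}

Both of our groups map onto $\Z$, and the construction depends on this.

\begin{prob}
Does $\Cr$ contain a finitely presented simple group?
\end{prob}

The square-root estimate in Lemma \ref{step} has no analogue in $\ell^1$. So $\ell^1$-coefficients may be closer to the geometry.

\begin{prob}
Let $G$ be a finitely presented group which is not virtually cyclic. Suppose that some quasi-cocycle $G\to\ell^1(G)$ grows linearly along a cyclic subgroup. Must $G$ be acylindrically hyperbolic?
\end{prob}

\end{document}
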